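# Exact completions of ∞-categories and the effective model structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Gambino, Henry, Sattler and Szumiło that the truncated Kan complexes in a category $\mathcal E$ form its ∞-categorical exact completion, assuming only that $\mathcal E$ has finite limits. We show that arbitrary Kan complexes embed into presheaves of spaces when $\mathcal E$ also has finite coproducts, but not in general. We then identify the ∞-category of the effective model structure as a free cocompletion, and extend to it the theorems of Carboni–Rosolini and Menni on dependent products and subobject classifiers. When $\mathcal E$ is a Grothendieck topos, this ∞-category has enough univalent universes, given enough inaccessible cardinals. It is a Grothendieck ∞-topos if and only if $\mathcal E$ is Boolean.

## Introduction

**Context and motivation.** The exact completion of a category $\mathcal E$ with finite limits freely adjoins quotients of equivalence relations. Three theorems account for much of its use. It can be computed from pseudo-equivalence relations, or inside presheaves [CV98, HT96]. It is locally Cartesian closed exactly when $\mathcal E$ has weak dependent products [CR00]. It is a topos exactly when $\mathcal E$ also has a generic proof [Men03].

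Gambino, Henry, Sattler and Szumiło [GHSS22] proposed Kan complexes in $\mathcal E$ as the homotopical replacement for pseudo-equivalence relations. These form a fibration category $\mathsf s\mathcal E_{\rm fib}$, which extends to the *effective model structure* on $\mathsf s\mathcal E$ when $\mathcal E$ is countably lextensive. For $\mathcal E$ countably lextensive or countably complete, they embedded $\mathrm{Ho}_\infty(\mathsf s\mathcal E_{\rm fib})$ into presheaves of spaces and conjectured that its truncated objects form the ∞-categorical exact completion. They left other categories $\mathcal E$ open. They also found that $\mathrm{Ho}_\infty(\mathsf s\mathcal E)$ need not be a higher topos when $\mathcal E$ is a Grothendieck topos, and called for a homotopical theory of exact completions. This paper proves the conjecture and the higher analogues of all three theorems above.

**Main results.** Call a presheaf of spaces on $\mathcal E$ *coherent* if it and all its iterated path spaces are covered by representables (Definition 1.1). Our results are as follows.

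- Theorem 2.3 constructs the exact completion of every ∞-category with finite limits. Theorem 4.1 identifies it, for every ordinary category with finite limits, with the truncated Kan complexes, simplicial or semisimplicial. This proves [GHSS22, Conjecture 13.2] without its countability hypotheses.
- Theorem 3.5 shows that semisimplicial Kan complexes always present the coherent presheaves. Simplicial ones do so when $\mathcal E$ has finite coproducts (Theorem 4.2). In general their realisation functor is not even full (Theorem 4.3).
- Theorem 5.1 shows that the effective model structure presents the free cocompletion of $\mathcal E$ that respects its coproducts.
- Theorem 6.3 shows that the higher completion is locally Cartesian closed, or is so and has a subobject classifier, exactly when the ordinary completion has that property.
- Theorems 7.1 and 7.3 treat a Grothendieck topos $\mathcal E$. Given arbitrarily large inaccessibles, $\mathrm{Ho}_\infty(\mathsf s\mathcal E)$ has enough univalent universes. It is a Grothendieck ∞-topos if and only if it has a subobject classifier, if and only if $\mathcal E$ is Boolean.

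**Novel aspects.** Coherence is a variant of the notion in [Lur18, Appendix A]. Presheaves satisfying it underlie the effective 2-topos of Awodey and Emmenegger [AE25] and the effective ∞-topos announced by Anel, Awodey and Barton [AAB25]. Maruyama [Mar26a] approaches the latter through triposes. The closest general work is that of Stefanich [Ste23], who studies exact completions of regular ∞-categories and uses Kan semisimplicial objects. Sections 1–3 are close to these sources in method. The sheaf argument of Section 2 goes back to Lack [Lac99], and full faithfulness in Theorem 3.5 is implicit in [GHSS22, Section 13].

Two arguments are of a different kind. The first, for Theorem 4.3, uses a Sperner labelling to show that finitely much data attached to edges cannot make a map compatible with degeneracies in all dimensions. The second shows that a Grothendieck topos with a generic proof is Boolean. Menni [Men07] proved this for locally connected toposes and for toposes with enough points. As far as we know, the general case is new even for ordinary exact completions.

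Our universes are ∞-categorical, and we do not construct strict models of type theory. When $\mathcal E$ has neither finite coproducts nor countable limits, we do not describe the untruncated part of $\mathrm{Ho}_\infty(\mathsf s\mathcal E_{\rm fib})$.

**Outline of the paper.** Sections 1 and 2 construct the exact completion. Sections 3 and 4 compare it with Kan complexes. Sections 5–7 study its structure.

**Remark.** We work classically. Presheaves take values in a universe for which their domain is small.

## 1. Coherent presheaves

We fix an ∞-category $\mathcal C$ with finite limits and identify its objects with the representables in the ∞-category $\mathcal P(\mathcal C)$ of presheaves of spaces. A *cover* is a map that is objectwise surjective on $\pi_0$. Maps from representables lift along covers. The *quotient* of a groupoid object is its colimit. In $\mathcal P(\mathcal C)$ every cover is the quotient of its Čech nerve, groupoid objects are effective, and colimits are van Kampen.

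For a map $f$, put $f^{(0)}=f$ and let $f^{(n+1)}$ be the diagonal of $f^{(n)}$. For $f\colon F\to1$, the map $f^{(n)}$ is $F\to F^{S^{n-1}}$.

**Definition 1.1.** A *display class* is a class $\mathcal S$ of maps of $\mathcal C$ that contains the equivalences and is closed under composition, pullback and diagonals. A map of presheaves $f\colon F\to G$ is

1. *$\mathcal S$-compact* if, for every $B\to G$ with $B$ representable, there is a cover $P\to F\times_GB$ with $P$ representable and $P\to B$ in $\mathcal S$;
2. *$\mathcal S$-coherent* if every $f^{(n)}$ is $\mathcal S$-compact;
3. *representable* if $F\times_GB$ is representable for every such $B\to G$;
4. *of height $\le n$* if $f^{(n)}$ is representable, and *bounded* if this holds for some $n$.

We omit $\mathcal S$ when it contains all maps; other classes are needed only for universes. A presheaf has one of these properties if its map to $1$ does. Thus a presheaf is compact exactly when a representable covers it. Maps in $\mathcal S$ are $\mathcal S$-coherent. If $\mathcal C$ is an ordinary category, representable maps are $0$-truncated, so *bounded* means *truncated*.

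**Lemma 1.2.** *Let $\mathcal K$ be the class of $\mathcal S$-coherent maps, or the class of maps of height $\le n$.*

1. *$\mathcal K$ is closed under pullback, composition and diagonals.*
2. *A map lies in $\mathcal K$ if all its pullbacks to representables do. In particular, it does so if its pullback along a cover does.*
3. *If $gf$ and $g^{(1)}$ lie in $\mathcal K$, so does $f$.*
4. *The objects of $\mathcal P(\mathcal C)_{/G}$ with structure map in $\mathcal K$ are closed under finite limits, and all maps between them lie in $\mathcal K$.*

*Proof.* The $\mathcal S$-compact maps and the representable maps are closed under pullback and are detected over representables. Both classes are closed under composition. For $\mathcal S$-compact maps $F\to G\to H$ and $B\to H$, choose covers $P\to G\times_HB$ and $Q\to F\times_GP$. Then $Q$ covers $F\times_HB$, and $Q\to B$ lies in $\mathcal S$. The representable case is the same with equivalences in place of covers.

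If a class has these three properties, so does the class of maps whose diagonal belongs to it. Indeed, diagonals commute with pullback, and $(gf)^{(1)}$ is $f^{(1)}$ followed by a pullback of $g^{(1)}$. By induction $\mathcal K$ has the three properties. Closure under diagonals is part of the definition of coherence. For height it holds because $\mathcal C$ has finite limits, so that diagonals of representable maps are representable.

For (3), factor $f$ through its graph, as a pullback of $g^{(1)}$ followed by a pullback of $gf$. Part (4) follows from (1) and (3). ∎

We write $\mathrm{Coh}(\mathcal C)$ for the full subcategory of coherent presheaves and $\mathcal C^{\rm ex}$ for that of bounded coherent presheaves.

**Proposition 1.3.** *Both subcategories contain $\mathcal C$ and are closed under finite limits and quotients of groupoid objects. A coherent presheaf of height $\le n+1$ is the quotient of a groupoid object whose terms are coherent of height $\le n$.*

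*Proof.* Closure under finite limits is Lemma 1.2(4). Let $F$ be the quotient of a groupoid object $G_\bullet$ with coherent terms. Since $G_0$ covers $F$, the presheaf $F$ is compact. The pullback of its diagonal along the cover $G_0\times G_0\to F\times F$ is the coherent map $G_1\to G_0\times G_0$. Hence $F$ is coherent. If $G_0$ and $G_1$ have height $\le n$, the same argument shows that $F$ has height $\le n+1$.

Conversely, let $F$ be coherent of height $\le n+1$, and choose a cover $P\to F$ with $P$ representable. By Lemma 1.2(3), this map is coherent of height $\le n$. So are all terms of its Čech nerve, by Lemma 1.2(1). ∎

## 2. The exact completion

We now prove the universal property of $\mathcal C^{\rm ex}$, with the notion of exactness used in [GHSS22, Section 13].

**Definition 2.1.** An ∞-category is *exact* if it has finite limits and its groupoid objects have quotients that are van Kampen colimits. A functor is *exact* if it preserves finite limits and these quotients.

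**Lemma 2.2.** *Every exact ∞-category $\mathcal D$ admits a fully faithful exact functor $j\colon\mathcal D\to\mathcal X$ to an ∞-topos.*

*Proof.* Call a sieve on $T\in\mathcal D$ *covering* if each of its pullbacks $R'\subseteq T'$ is inverted by $\mathrm{Map}(-,Z)$ for all $Z\in\mathcal D$. This is a Grothendieck topology. For transitivity, suppose that $R$ covers $T$ and that the pullback of a sieve $R_1$ along every member of $R$ is covering. The inclusions of $R\cap R_1$ into $R$ and into $R_1$ are colimits of covering inclusions. So $\mathrm{Map}(-,Z)$ inverts $R_1\subseteq T$, and the same holds after pullback. Let $\mathcal X$ be the ∞-topos of sheaves and $j$ the Yoneda embedding.

Let $G_\bullet$ be a groupoid object of $\mathcal D$ with quotient $Q$. The décalage $G_{\bullet+1}\to G_\bullet$ is Cartesian and its domain has colimit $G_0$. By the van Kampen property, $G_\bullet$ is the Čech nerve of $G_0\to Q$. Its colimit in presheaves is therefore the sieve generated by this map. The sieve is covering because the quotient is stable under pullback. Hence $j$ preserves the quotient. ∎

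**Theorem 2.3.** *The ∞-category $\mathcal C^{\rm ex}$ is exact. For every exact $\mathcal D$, restriction is an equivalence from exact functors $\mathcal C^{\rm ex}\to\mathcal D$ to finite-limit-preserving functors $\mathcal C\to\mathcal D$.*

*Proof.* A simplicial object that is Cartesian over a groupoid object is a groupoid object. So, by Proposition 1.3, the van Kampen property in $\mathcal P(\mathcal C)$ restricts to $\mathcal C^{\rm ex}$.

Let $f\colon\mathcal C\to\mathcal D$ preserve finite limits, and take $j$ as in Lemma 2.2. The colimit-preserving extension $f_!\colon\mathcal P(\mathcal C)\to\mathcal X$ of $jf$ preserves finite limits [Lur09, Proposition 6.1.5.2]. The image of $j$ is closed under quotients of groupoid objects. By Proposition 1.3 and induction on height, $f_!$ sends $\mathcal C^{\rm ex}$ into this image. This gives an exact extension of $f$.

Now let $g$ be any exact extension of $f$. The restriction of $f_!$ to $\mathcal C^{\rm ex}$ is the left Kan extension of $jf$, so it has a canonical map to $jg$. This map is invertible on $\mathcal C$, and both functors preserve quotients. By induction on height it is invertible everywhere. Thus $jg$ is a left Kan extension of its restriction for every exact $g$, and so restriction is fully faithful. ∎

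## 3. Kan complexes and coherent presheaves

From now on, $\mathcal E$ is an ordinary category with finite limits. We write $\mathsf s\mathcal E$ and $\mathsf s_+\mathcal E$ for its simplicial and semisimplicial objects, and $U$ for the forgetful functor. Fibrations, and weak equivalences between Kan complexes, are the maps that become such under every $\mathrm{Hom}(T,-)$. The Kan complexes form fibration categories [GHSS22, Theorems 1.7 and 12.5].

Let $|X|$ be the colimit of $X$ in $\mathcal P(\mathcal E)$, so that $|X|\simeq|UX|$ for simplicial $X$. Realisation preserves the terminal object and pullbacks along fibrations, and it detects weak equivalences. It therefore induces conservative, finite-limit-preserving functors from $\mathrm{Ho}_\infty(\mathsf s\mathcal E_{\rm fib})$ and $\mathrm{Ho}_\infty(\mathsf s_+\mathcal E_{\rm fib})$ to $\mathcal P(\mathcal E)$ [Cis19, Section 7.5].

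Let $X$ be semisimplicial and $K$ a finite semisimplicial set. We write $X(K)$ for the limit of $X$ over the simplices of $K$. Given a map $|X|\to F$, the same limit computed over $F$ is
$$X[K]=X(K)\times_{F^{K}}F .$$
It agrees with $X(K)$ when $K$ is contractible. We write $\partial_n$ for the boundary of the semisimplicial $n$-simplex.

**Lemma 3.1.** *The following are equivalent:*

1. *$X_n\to X[\partial_n]$ is a cover for all $n\ge0$;*
2. *$X$ is a Kan complex and $|X|\to F$ is an equivalence.*

*In this case, $X(K)\to F^K$ is a cover for every finite $K$.*

*Proof.* All claims are objectwise, so let $X$ be a semisimplicial set. We use the approximation theorem of [RS71, Section 5]. It says that if $X$ is Kan and $L\subseteq K$, then a map $|K|\to|X|$ that is semisimplicial on $L$ is homotopic relative to $L$ to a semisimplicial map. This gives (2)⇒(1) and the last claim.

Assume (1). Attaching cells shows that $X[K]\to X[L]$ is a cover for $L\subseteq K$. Taking a horn inclusion shows that $X$ is Kan. Every map $S^{n-1}\to|X|$ is then homotopic to a semisimplicial map $\partial_n\to X$. By (1), every extension of its image in $F$ to the disc lifts up to homotopy. So $|X|\to F$ is an equivalence. ∎

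**Proposition 3.2.** *Let $X$ be a semisimplicial Kan complex.*

1. *If every $X_n\to1$ lies in a display class $\mathcal S$, then $|X|$ is $\mathcal S$-coherent.*
2. *$|X|$ sends the coproducts that exist in $\mathcal E$ to products.*

*Proof.* Put $F=|X|$. The pullback of $F\to F^{S^{n-1}}$ along the cover $X(\partial_n)\to F^{S^{n-1}}$ is $X[\partial_n]\to X(\partial_n)$. Its domain is covered by $X_n$, and $X_n\to X(\partial_n)$ lies in $\mathcal S$. This proves (1). Part (2) holds because condition (1) of Lemma 3.1, for semisimplicial sets and spaces, is stable under products. ∎

**Proposition 3.3.** *Let $Y$ be a semisimplicial Kan complex and $u\colon F\to|Y|$ a map with $F$ coherent. There is a fibration $X\to Y$ whose realisation is equivalent to $u$ over $|Y|$. Moreover:*

1. *if $u$ is truncated, we can arrange that $X_n\to X(\partial_n)\times_{Y(\partial_n)}Y_n$ is invertible for all large $n$;*
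2. *if $Y=1$ and $F$ is $\mathcal S$-coherent, we can arrange that every $X_n\to1$ lies in $\mathcal S$.*

*Proof.* We construct $X$, with compatible maps to $Y$ and $F$, by induction on dimension. Extending the construction to dimension $n$ amounts to choosing a map from a representable $X_n$ to
$$N_n=X[\partial_n]\times_{Y[\partial_n]}Y_n ,$$
where $Y[-]$ is formed over $|Y|$. This is a finite limit of coherent presheaves, so we can choose $X_n\to N_n$ to be a cover. In case (2), $N_n$ is $\mathcal S$-coherent and we choose $X_n\to1$ in $\mathcal S$.

Since $Y_n\to Y[\partial_n]$ is a cover, so is $X_n\to X[\partial_n]$. Thus $|X|\simeq F$ by Lemma 3.1. A horn $\Lambda$ is contractible, and the $n$-simplex is obtained from it by attaching two cells. So $X_n\to X(\Lambda)\times_{Y(\Lambda)}Y_n$ is a composite of pullbacks of the covers $X_m\to N_m$. This says that $X\to Y$ is a fibration.

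Finally, $N_n\to X(\partial_n)\times_{Y(\partial_n)}Y_n$ is a pullback of $u^{(n)}$. In case (1) it is invertible for large $n$, and we take $X_n=N_n$. ∎

**Lemma 3.4.** *Let $\Phi\colon\mathcal A\to\mathcal B$ be a conservative, finite-limit-preserving functor between ∞-categories with finite limits. Suppose that every map $F\to\Phi Y$ is equivalent over $\Phi Y$ to the image of a map $X\to Y$. Then $\Phi$ is an equivalence.*

*Proof.* This is the usual approximation argument. By [Cis19, Theorem 7.6.10], it suffices to consider homotopy categories. Taking $Y=1$ gives essential surjectivity.

For $a\colon\Phi X\to\Phi Y$, lift the graph of $a$ to a map $X'\to X\times Y$. Then $X'\to X$ is invertible, and $a$ is the image of $X\simeq X'\to Y$. So $\Phi$ is full.

If $\Phi f\simeq\Phi g$, let $e$ be the equaliser of $f$ and $g$. Then $\Phi e$ has a section, which is some $\Phi s$ by fullness. Hence $es$ is invertible and $f\simeq g$. ∎

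**Theorem 3.5.** *Realisation is an equivalence $\mathrm{Ho}_\infty(\mathsf s_+\mathcal E_{\rm fib})\simeq\mathrm{Coh}(\mathcal E)$.*

*Proof.* Combine Propositions 3.2 and 3.3 with Lemma 3.4. ∎

## 4. The role of degeneracies

We turn to simplicial Kan complexes. Degeneracies can always be supplied in the truncated case, which proves the conjecture.

**Theorem 4.1.** *For every category $\mathcal E$ with finite limits, the exact completion $\mathcal E^{\rm ex}$ is equivalent to the full subcategory of truncated objects of $\mathrm{Ho}_\infty(\mathsf s\mathcal E_{\rm fib})$, and to that of $\mathrm{Ho}_\infty(\mathsf s_+\mathcal E_{\rm fib})$.*

*Proof.* The semisimplicial case follows from Theorem 3.5. In the simplicial case, realisation preserves and reflects truncatedness, since it is conservative and preserves finite limits. By Lemma 3.4, it suffices to lift a map $u\colon F\to|Y|$ between truncated coherent presheaves, with $Y$ a simplicial Kan complex.

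Proposition 3.3 gives a fibration $Z\to UY$ realising $u$, whose relative matching maps are invertible above some dimension $N$. Let $R$ be the right adjoint of $U$ on presheaves of sets, and put
$$X=Y\times_{RUY}RZ .$$
The functor $R$ preserves Kan fibrations, and the unit and counit are weak equivalences on Kan complexes [GHSS22, Theorem 12.8, for sets]. So $X\to Y$ is a fibration, and $UX\to URZ\to Z$ is a weak equivalence over $UY$.

It remains to see that $X$ is levelwise representable. We have $(RZ)_k=Z(U\Delta[k])$. Since the relative matching maps are invertible above $N$,
$$X_k\cong Y_k\times_{(UY)(K)}Z(K),$$
where $K$ is the $N$-skeleton of $U\Delta[k]$. This semisimplicial set is finite, so $X_k$ is a finite limit in $\mathcal E$. ∎

**Theorem 4.2.** *If $\mathcal E$ has finite coproducts or countable limits, realisation is an equivalence $\mathrm{Ho}_\infty(\mathsf s\mathcal E_{\rm fib})\simeq\mathrm{Coh}(\mathcal E)$.*

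*Proof.* With countable limits, combine Theorem 3.5 and [GHSS22, Theorem 12.8].

With finite coproducts, we use split hypercovers as in [AM69]. Work in the ∞-category of presheaves that send finite coproducts to products. It is closed under limits and contains $\mathrm{Coh}(\mathcal E)$, by Propositions 3.2 and 3.3. The embedding of $\mathcal E$ into it preserves finite coproducts.

Repeat the construction of Proposition 3.3 with $X$ and $Y$ simplicial. By Reedy induction [Lur09, Section A.2.9], the step in dimension $n$ now consists in factoring a canonical map $L_nX\to N_n$ from the latching object. We keep $X$ split, meaning that $X_m=\coprod_{[m]\twoheadrightarrow[i]}P_i$, with degeneracies acting by inclusions of summands. Then $L_nX$ is the coproduct of the $P_i$ over the non-identity surjections $[n]\twoheadrightarrow[i]$, and so it is representable.

Choose a cover $P_n\to N_n$ by a representable and put $X_n=L_nX\sqcup P_n$. The map $X_n\to N_n$ is a cover, so the rest of that proof applies. Lemma 3.4 concludes. ∎

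Some hypothesis is necessary. The next theorem shows that Theorems 12.6 and 13.1 of [GHSS22] do not extend to all categories with finite limits.

**Theorem 4.3.** *There is a category $\mathcal E$ with finite limits for which $\mathrm{Ho}_\infty(\mathsf s\mathcal E_{\rm fib})\to\mathcal P(\mathcal E)$ is not full on homotopy categories.*

We first describe $\mathcal E$. A *model* $A$ consists of:

- a set $S(A)$;
- a simplicial set $Y(A)$ with a chosen filler $\varphi(h)$ for every horn $h$;
- a semisimplicial map $f$, given by functions $S(A)^{n+1}\to Y(A)_n$, from the codiscrete simplicial set on $S(A)$ to $Y(A)$.

Morphisms preserve all this structure. We write $\psi(h)$ for the face of $\varphi(h)$ missing from $h$, and $H_n(A)$ for the set of horns of all shapes with an $n$-dimensional filler.

Models form a locally finitely presentable category. Let $\mathcal E$ be the opposite of its full subcategory of finitely presentable objects. It contains simplicial Kan complexes $X=S^{\bullet+1}$ and $Y$, and a semisimplicial map $f\colon UX\to UY$.

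**Lemma 4.4.** *Let $A$ be finitely presentable. For all large $d$, the following hold.*

1. *For every $m$, the map induced by $f$, $\varphi$, $\psi$ and the degeneracy operators*
$$(\mathrm{sk}_dY(A))_m\ \sqcup\coprod_{[m]\twoheadrightarrow[n],\ n>d}\bigl(S(A)^{n+1}\sqcup H_n(A)\sqcup H_{n+1}(A)\bigr)\longrightarrow Y(A)_m$$
*is a bijection.*
2. *There is a rank function from simplices to $\mathbb N$ such that, for $h\in H_n(A)$ with $n>d$, every face of $h$ has smaller rank than $\psi(h)$.*

*Proof.* Let $A_{\le d}$ retain $S(A)$, the simplices of dimension $\le d$, and the operations $f$ and $\varphi$ with values in those dimensions. This truncation has a left adjoint $F_d$, built as follows. Start with the $d$-skeleton. Attach a new simplex $f(a)$ for each tuple $a$ of length greater than $d+1$. Then, in countably many stages, attach a new filler to each horn in $H_n$, $n>d$, that has not yet received one.

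All new simplices have dimension at least $d$, so no new horns arise in $H_n$ for $n\le d$. The result is thus a model with the required universal property. It satisfies (1) by the Eilenberg–Zilber lemma, and (2) with rank given by the stage of construction.

Both properties pass to retracts. Since $A=\operatorname{colim}_dF_d(A_{\le d})$ and $A$ is finitely presentable, it is a retract of $F_d(A_{\le d})$ for all large $d$. ∎

*Proof of Theorem 4.3.* Suppose that $|f|$ is in the image. By [Bro73], it is represented by simplicial maps $X\xleftarrow{p}X'\xrightarrow{g}Y$ with $p$ a trivial fibration. Write $X'_n=\mathrm{Hom}(C^n,-)$ for a cosimplicial model $C^\bullet$. The maps $p$ and $g$ correspond to elements $p_n\in S(C^n)^{n+1}$ and $g_n\in Y(C^n)_n$.

*A chain homotopy.* Take unnormalised chains with coefficients in $\mathbb F_2$. The maps $fp$ and $g$ induce the same morphism in the derived category of presheaves of $\mathbb F_2$-modules. The chain complex of $X'$ consists of projectives, so they are chain homotopic. By the Yoneda lemma, there are $(n+1)$-chains $b_n$ in $Y(C^n)$ with
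$$\partial b_n+\sum_{l=0}^n\delta^l_*b_{n-1}=f(p_n)+g_n. \tag{$*$}$$

*A labelling.* Let $e_0,e_1\colon C^0\to C^1$ be induced by the vertices $0,1$, and let $\sigma\colon C^1\to C^0$ be the codegeneracy. Since $p$ is a trivial fibration and $X$ is codiscrete, the two inclusions $C^0\to C^0\sqcup C^0$ are joined by an edge of $X'$. The functor $S$ preserves coproducts, as it has a right adjoint. So there is a function $t\colon S(C^1)\to\{0,1\}$ with value $i$ on the image of $e_i$.

Choose $d\ge1$ as in Lemma 4.4 for both $C^0$ and $C^1$, and put $k=d+1$. Let $W$ be the $k$-fold fibre product of $\sigma$ in the category of models. For $0\le l\le k$, define a submodel $V_l$ by the equation
$$w_1=e_1\sigma w_1\quad(l=0),\qquad w_l=w_{l+1}\quad(0<l<k),\qquad w_k=e_0\sigma w_k\quad(l=k).$$
Label $w\in S(W)$ by the largest $m\ge0$ such that $t(w_1)=\dots=t(w_m)=1$. No element of $S(V_l)$ has label $l$.

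Let $q_i\colon[k]\to[1]$, for $1\le i\le k$, send $m$ to $1$ exactly when $m\ge i$. These maps induce $q\colon C^k\to W$, and $q\delta^l$ factors through $V_l$. The $m$-th entry of $q(p_k)$ has label $m$.

Call a simplex of $Y(W)$ *low* if all its components lie in $\mathrm{sk}_dY(C^1)$. Since $g$ is simplicial, the components of $q(g_k)$ are the simplices $q_i^*g_1$. Hence $q(g_k)$ is low.

*A cocycle.* The bijection in Lemma 4.4(1) is natural, and the components of a simplex of $Y(W)$ have the same image in $Y(C^0)$. They therefore lie in the same summand. So the bijection holds for $W$, with the low simplices in place of the skeleton. A rank function on $W$ is given by the rank of the first component.

Define a $k$-cochain $c$ on $Y(W)$ by recursion on rank:

- $c$ vanishes on low simplices and on the simplices $\varphi(h)$;
- $c(f(a))=1$ exactly when the entries of $a$ carry all the labels $0,\dots,k$;
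- $c(\psi(h))$ is the sum of the values of $c$ on the faces of $h$.

We check that $\delta c=0$. This is clear on low $(k+1)$-simplices. It holds on degenerate ones because degenerate $k$-simplices are low. It holds on $f(a)$ because a tuple of $k+2$ labels has either zero or two fully labelled faces. It holds on $\varphi(h)$ by the definition of $c(\psi(h))$. Finally, it holds on $\psi(h)$ by induction on rank, using $\delta\delta c(\varphi(h))=0$.

Each $V_l$ is the equaliser of two morphisms $W\to C^1$. By Lemma 4.4(1) for $C^1$, a $k$-simplex $f(a)$ or $\psi(h)$ lies in $V_l$ only if $a$ or $h$ does. Since the label $l$ is absent from $V_l$, induction on rank shows that $c$ vanishes on $V_l$.

Now apply $q$ to $(*)$ with $n=k$ and evaluate $c$. The left side gives $0$. The right side gives $c(f(qp_k))+c(qg_k)=1+0$. This is a contradiction. ∎

## 5. The effective model structure as a free cocompletion

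Theorem 4.1 characterises the truncated objects. In the setting of the effective model structure, the whole ∞-category also has a universal property. Unlike the Elmendorf theorem of [GHSS22, Section 11], it needs no local connectedness.

**Theorem 5.1.** *Let $\alpha$ be an uncountable regular cardinal and let $\mathcal E$ be $\alpha$-lextensive. For every ∞-category $\mathcal D$ with $\alpha$-small colimits, restriction is an equivalence from functors $\mathrm{Ho}_\infty(\mathsf s\mathcal E)\to\mathcal D$ preserving $\alpha$-small colimits to functors $\mathcal E\to\mathcal D$ preserving $\alpha$-small coproducts.*

*Proof.* Let $\mathcal P_\alpha$ be the ∞-category of presheaves that send $\alpha$-small coproducts to products. By the construction in [Lur09, Proposition 5.3.6.2], the closure of $\mathcal E$ under $\alpha$-small colimits in $\mathcal P_\alpha$ has the stated universal property. By Theorem 4.2, we must show that this closure is $\mathrm{Coh}(\mathcal E)$. Coherent presheaves lie in $\mathcal P_\alpha$ and are countable colimits of representables, so they belong to the closure.

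Let $\rho\colon\mathsf s\mathcal E\to\mathcal P_\alpha$ send $X$ to its colimit in $\mathcal P_\alpha$. It preserves $\alpha$-small coproducts. It also preserves pushouts along, and sequential colimits of, levelwise complemented inclusions, since these are computed levelwise by coproducts. For $T\in\mathcal E$ and $K$ a finite simplicial set, $\rho(T\times K)$ is the tensor of $T$ with the space $K$. So $\rho$ inverts the product of $T$ with any horn inclusion.

Trivial cofibrations are retracts of cell complexes of such maps [GHSS22, Proposition 3.17], so $\rho$ inverts them. For fibrant $X$ we have $\rho X=|X|$, by Proposition 3.2(2). Hence $\rho X$ is coherent for every $X$.

It follows that $\mathrm{Coh}(\mathcal E)$ is closed under $\alpha$-small coproducts in $\mathcal P_\alpha$. A span of coherent presheaves is represented by a span of fibrant objects with one leg a cofibration, hence a levelwise complemented inclusion. The functor $\rho$ preserves its pushout. So $\mathrm{Coh}(\mathcal E)$ is also closed under pushouts, and thus under all $\alpha$-small colimits. ∎

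## 6. Dependent products and subobject classifiers

For a map $f$ of presheaves, let $f_*$ be the right adjoint of pullback along $f$. We consider two conditions on a display class $\mathcal S$ in $\mathcal E$.

- **(W1)** For $f\colon A\to B$ and $Z\to A$ in $\mathcal S$, the map $f_*Z\to B$ is $\mathcal S$-compact.
- **(W2)** For every countable family $Z_i\to B$ in $\mathcal S$, its product in $\mathcal P(\mathcal E)_{/B}$ is $\mathcal S$-compact over $B$.

For the class of all maps, (W1) says precisely that $\mathcal E$ has *weak dependent products*.

**Lemma 6.1.** *Under (W1), $f_*$ preserves $\mathcal S$-coherent maps for every $f$ in $\mathcal S$. Under (W2), the $\mathcal S$-coherent objects over a representable $B$ are closed under countable products and limits of towers.*

*Proof.* Let $f\colon A\to B$. The functor $f_*$ preserves limits. It also preserves covers, because the value of $f_*F$ at $T\to B$ is the value of $F$ at the representable $T\times_BA\to A$. It thus suffices to show that $f_*$ preserves $\mathcal S$-compact maps.

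Let $F\to G$ be such a map over $A$, and let $T\to f_*G$ be a map from a representable. It corresponds to a map $T\times_BA\to G$. The pullback of $f_*F$ to $T$ is
$$(f_T)_*\bigl(F\times_G(T\times_BA)\bigr),$$
where $f_T\colon T\times_BA\to T$. The argument of $(f_T)_*$ is covered by some $Z$ with $Z\to T\times_BA$ in $\mathcal S$. So the pullback is covered by $(f_T)_*Z$, and (W1) applies.

Countable products also preserve limits and covers, so the same argument works with (W2). The limit of a tower is an equaliser of maps between countable products. ∎

**Proposition 6.2.** *Assume (W1), and let $f\colon F\to G$ and $H\to F$ be $\mathcal S$-coherent. Then $f_*H\to G$ is $\mathcal S$-coherent, provided that $H\to F$ is truncated or that (W2) holds.*

*Proof.* By Lemma 1.2(2), we may assume that $G$ is a representable $B$. Apply Proposition 3.3(2) in $\mathcal E_{/B}$ to write $F=|X|$, with all $f_n\colon X_n\to B$ in $\mathcal S$. Since colimits are universal,
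$$f_*H\simeq\lim_{[n]\in\Delta_+}(f_n)_*(H\times_FX_n).$$
The terms are $\mathcal S$-coherent over $B$ by Lemma 6.1. The limit is that of the tower of finite limits over dimensions $\le n$, so (W2) suffices. If $H\to F$ is $m$-truncated, all terms are $m$-truncated over $B$, and this tower is constant from dimension $m+1$ onwards. ∎

Recall from [Men03] that a *generic proof* is a map $\Theta\to\Lambda$ in $\mathcal E$ such that every map $A\to T$ generates the same sieve on $T$ as some pullback of $\Theta\to\Lambda$.

**Theorem 6.3.** *Let $\mathcal E$ have finite limits.*

1. *$\mathcal E^{\rm ex}$ is locally Cartesian closed if and only if $\mathcal E$ has weak dependent products.*
2. *In that case, $\mathcal E^{\rm ex}$ has a subobject classifier if and only if $\mathcal E$ has a generic proof.*

*If $\mathcal E$ is countably lextensive or countably complete, both statements also hold for $\mathrm{Ho}_\infty(\mathsf s\mathcal E_{\rm fib})$.*

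By [CR00, Men03], these are the same conditions that govern the ordinary exact completion.

*Proof.* Suppose that $\mathcal E^{\rm ex}$ or $\mathrm{Coh}(\mathcal E)$ is locally Cartesian closed. Testing on representables shows that its dependent products agree with those of presheaves. They are compact, which gives (W1).

Conversely, assume (W1). Dependent products preserve truncated maps, so $\mathcal E^{\rm ex}$ is closed under them by Proposition 6.2. The same holds for $\mathrm{Coh}(\mathcal E)$ once we have (W2). That condition is clear if $\mathcal E$ is countably complete. If $\mathcal E$ is countably lextensive, the product of the $Z_i\to B$ is the dependent product of $\coprod_iZ_i\to\coprod_iB$ along the fold map, so (W1) implies (W2). In both cases Theorem 4.2 identifies $\mathrm{Coh}(\mathcal E)$ with $\mathrm{Ho}_\infty(\mathsf s\mathcal E_{\rm fib})$.

For (2), the subobjects in either ∞-category are the compact monomorphisms. In presheaves they are classified by $\Omega$, where $\Omega(T)$ is the set of sieves on $T$ generated by a single map. Testing on representables, a subobject classifier exists exactly when $\Omega$ is coherent.

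Consider the sieves generated by $a\colon A\to T$ and $b\colon B\to T$. The subobject of $T$ on which they agree is the image of
$$a_*(A\times_TB)\times_Tb_*(A\times_TB)\longrightarrow T .$$
The domain is coherent by (1), so the image is compact. Thus the diagonal of $\Omega$ is a compact monomorphism, hence coherent. So $\Omega$ is coherent exactly when a representable $\Lambda$ covers it, which is the definition of a generic proof. ∎

## 7. Grothendieck toposes

Let $\mathcal E$ be a Grothendieck topos, so that $\mathrm{Ho}_\infty(\mathsf s\mathcal E)\simeq\mathrm{Coh}(\mathcal E)$ is locally Cartesian closed. We first construct universes, and then decide when there is a subobject classifier.

**Theorem 7.1.** *Assume that there are arbitrarily large inaccessible cardinals. Then every map of $\mathrm{Ho}_\infty(\mathsf s\mathcal E)$ lies in a class that contains the equivalences, is closed under pullback, composition, diagonals and dependent products, and is classified by a univalent map.*

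Thus $\mathrm{Ho}_\infty(\mathsf s\mathcal E)$ is an elementary ∞-topos in the sense of [Mar26b], where no subobject classifier is required.

*Proof.* We use the following result of [GSS22]. For every sufficiently large inaccessible $\kappa$, the class $\mathcal S$ of relatively $\kappa$-compact maps of $\mathcal E$ contains the monomorphisms and is closed under pullback, composition and dependent products. It also contains a map $\pi\colon\widetilde V\to V$ of which all its members are pullbacks.

Take $\kappa$ large enough that $\mathbb N\to1$ lies in $\mathcal S$. Coproducts of pullbacks of $\pi$ are pullbacks of $\pi$, so $\mathcal S$ satisfies (W2) as well as (W1). By Lemma 1.2 and Proposition 6.2, the $\mathcal S$-coherent maps have the required closure properties.

Given a map $F\to G$ of coherent presheaves, choose a cover $B\to G$ by a representable. Write $F\times_GB$ as the realisation of a Kan complex $X$ in $\mathcal E_{/B}$. For large $\kappa$, all $X_n\to B$ lie in $\mathcal S$. Then $F\to G$ is $\mathcal S$-coherent, by Proposition 3.2 and Lemma 1.2(2).

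Let $\mathcal U(T)$ be the space of $\mathcal S$-coherent maps into $T$. By descent and Lemma 1.2(2), the presheaf $\mathcal U$ classifies $\mathcal S$-coherent maps, so its universal map is univalent. It remains to show that $\mathcal U$ is coherent. The pullback of its diagonal to a representable $T$ is the object of equivalences between two coherent presheaves over $T$. This is a finite limit of exponentials, hence coherent. So we only need a cover of $\mathcal U$ by a representable.

We construct objects $K_n$ carrying semisimplicial objects $Z$ in dimensions $<n$, starting with $K_0=1$. Given $K_n$, form the exponential $(V\times K_n)^{Z(\partial_n)}$ in $\mathcal E_{/K_n}$. Over it, define $Z_n\to Z(\partial_n)$ as the pullback of $\pi$ along evaluation. Let $K_{n+1}$ be the object, over this exponential, of sections of all the maps from $Z_n$ to its horn objects.

Over $K=\lim_nK_n$ we obtain a Kan complex $Z$ with all $Z_n\to K$ in $\mathcal S$. Every Kan complex $X$ in $\mathcal E_{/T}$ with all $X_n\to T$ in $\mathcal S$ is a pullback of $Z$. Indeed, its matching maps are pullbacks of $\pi$ and its horn maps have sections, which gives compatible maps $T\to K_n$. By Proposition 3.3(2), the map $K\to\mathcal U$ classifying $|Z|$ is a cover. ∎

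The next result uses a counting argument, in the spirit of [Men03, Men07].

**Proposition 7.2.** *A Grothendieck topos with a generic proof is Boolean.*

*Proof.* Let $\Theta\to\Lambda$ be a generic proof, and suppose that some subobject $D_0\subseteq Z$ is not complemented. Then $D=D_0\vee\neg D_0$ satisfies $D\ne Z$ and $\neg D=0$. In particular, a complemented subobject of $Z$ is determined by its intersection with $D$.

Choose an infinite set $I$ with $|I|\ge|\mathrm{Hom}(Z,\Lambda)|$. Let $T$ be obtained by gluing $I$ copies of $Z$ along $D$. It has jointly epimorphic maps $x_i\colon Z\to T$, and the equaliser of $x_i$ and $x_{i'}$ is $D$ for $i\ne i'$. There are at most $|I|^{|I|}=2^{|I|}$ maps $T\to\Lambda$. Hence at most $2^{|I|}$ sieves on $T$ are generated by a single map.

For non-empty $J\subseteq I$, let $T_J\subseteq T$ be the union of the images of the $x_i$ with $i\in J$. The pullback of $T_J$ along $x_i$ is $Z$ if $i\in J$, and $D$ otherwise. For a family $\mathcal F$ of non-empty subsets of $I$, consider
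$$A_{\mathcal F}=\coprod_{J'\in\mathcal F}T_{J'}\longrightarrow T .$$

We claim that $T_J\to T$ factors through $A_{\mathcal F}$ only if $J\subseteq J'$ for some $J'\in\mathcal F$. Let $s\colon T_J\to A_{\mathcal F}$ be a factorisation. For each $i\in J$, the map $sx_i$ partitions $Z$ into complemented subobjects $Z_{J'}$, indexed by $J'\in\mathcal F$. The maps $sx_i$ agree on $D$, so the partition does not depend on $i$. Since $D\ne Z$, some $Z_{J'}$ is not contained in $D$. On $Z_{J'}$, every $x_i$ with $i\in J$ factors through $T_{J'}$. This forces $i\in J'$, and proves the claim.

Finally, $I$ has $2^{|I|}$ pairwise incomparable subsets: identify $I$ with $I\times2$ and take the graphs of all functions $I\to2$. By the claim, distinct families $\mathcal F$ of these subsets generate distinct sieves on $T$. This gives $2^{2^{|I|}}$ such sieves, a contradiction. ∎

**Theorem 7.3.** *For a Grothendieck topos $\mathcal E$, the following are equivalent:*

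1. *$\mathcal E$ is Boolean;*
2. *the effective model structure on $\mathsf s\mathcal E$ is combinatorial;*
3. *$\mathrm{Ho}_\infty(\mathsf s\mathcal E)$ is a Grothendieck ∞-topos;*
4. *$\mathrm{Ho}_\infty(\mathsf s\mathcal E)$ has a subobject classifier;*
5. *the ordinary exact completion of $\mathcal E$ is an elementary topos.*

*Proof.* Assume (1). Let $\mathcal G$ be a set of representatives for the subquotients of a small generating family. Every object $T$ is a coproduct of members of $\mathcal G$. To see this, well-order a covering of $T$ by generators, and remove from each image the union of the earlier ones.

Products of Kan fibrations are Kan fibrations, and likewise for trivial fibrations. So both classes in $\mathsf s\mathcal E$ are detected by the functors $\mathrm{Hom}(G,-)$ with $G\in\mathcal G$. The model structure is therefore cofibrantly generated, by the products of these $G$ with the horn and boundary inclusions. Since $\mathsf s\mathcal E$ is locally presentable, (2) holds.

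Assume (2). Then $\mathrm{Ho}_\infty(\mathsf s\mathcal E)$ is presentable [Cis19, Section 7.11], and its colimits satisfy descent [GHSS22, Theorem 10.6]. It is thus an ∞-topos [Lur09, Theorems 6.1.0.6 and 6.1.3.9], which is (3).

Every ∞-topos has a subobject classifier, so (3) implies (4). Conditions (4) and (5) are each equivalent to the existence of a generic proof, by Theorem 6.3 and [Men03] respectively. They imply (1) by Proposition 7.2. ∎

In particular, the failure observed for $\mathrm{Set}^{[1]}$ in [GHSS22, Example 11.8] occurs for every non-Boolean Grothendieck topos, and for no Boolean one.

## References

[AAB25] M. Anel, S. Awodey and R. Barton, *A higher effective topos*, talk by S. Awodey at CT 2025, Brno.

[AE25] S. Awodey and J. Emmenegger, *Toward the effective 2-topos*, arXiv:2503.24279.

[AM69] M. Artin and B. Mazur, *Etale homotopy*, Lecture Notes in Math. 100, Springer, 1969.

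[Bro73] K. S. Brown, *Abstract homotopy theory and generalized sheaf cohomology*, Trans. Amer. Math. Soc. 186 (1973).

[Cis19] D.-C. Cisinski, *Higher categories and homotopical algebra*, Cambridge University Press, 2019.

[CR00] A. Carboni and G. Rosolini, *Locally cartesian closed exact completions*, J. Pure Appl. Algebra 154 (2000).

[CV98] A. Carboni and E. M. Vitale, *Regular and exact completions*, J. Pure Appl. Algebra 125 (1998).

[GHSS22] N. Gambino, S. Henry, C. Sattler and K. Szumiło, *The effective model structure and ∞-groupoid objects*, Forum Math. Sigma 10 (2022), e34.

[GSS22] D. Gratzer, M. Shulman and J. Sterling, *Strict universes for Grothendieck topoi*, arXiv:2202.12012.

[HT96] H. Hu and W. Tholen, *A note on free regular and exact completions and their infinitary generalizations*, Theory Appl. Categ. 2 (1996).

[Lac99] S. Lack, *A note on the exact completion of a regular category, and its infinitary generalizations*, Theory Appl. Categ. 5 (1999).

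[Lur09] J. Lurie, *Higher topos theory*, Princeton University Press, 2009.

[Lur18] J. Lurie, *Spectral algebraic geometry*, book draft, 2018.

[Mar26a] Y. Maruyama, *Higher tripos theory*, arXiv:2610.27163.

[Mar26b] Y. Maruyama, *Homotopy type theory and elementary ∞-toposes: proof of the internal language conjecture*, arXiv:2612.00624.

[Men03] M. Menni, *A characterization of the left exact categories whose exact completions are toposes*, J. Pure Appl. Algebra 177 (2003).

[Men07] M. Menni, *Cocomplete toposes whose exact completions are toposes*, J. Pure Appl. Algebra 210 (2007).

[RS71] C. P. Rourke and B. J. Sanderson, *Δ-sets I: homotopy theory*, Quart. J. Math. Oxford 22 (1971).

[Ste23] G. Stefanich, *Derived ∞-categories as exact completions*, arXiv:2310.12925.
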